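\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,amsmath,amsthm,bm,enumerate}
\usepackage[centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\hdim}{\dim_H}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\lm}{\mathcal L}
\newcommand{\hme}{\mathcal H}
\newcommand{\hc}{\mathcal H_\infty}
\newcommand{\scg}{\mathscr G}
\newcommand{\bA}{\bm A}

\begin{document}
\title[A converse to the Hausdorff--Cantelli lemma]{A converse to the Hausdorff--Cantelli lemma and Jarn\'ik's theorem for arbitrary targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

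\begin{abstract}
The Hausdorff--Cantelli lemma bounds a $\limsup$ set from above by adding up the Hausdorff contents of the sets that define it. Matching lower bounds are usually drawn from a mass transference principle, which needs a full measure or ubiquity statement fitted to the shape of these sets.

We show that for systems of linear forms the upper bound gives the true dimension for every shape. Let $A_q\subset\T^m$ be arbitrary non-empty open sets. The $m\times n$ matrices $X$ such that $Xq\in A_q$ for infinitely many $q\in\Z^n\setminus\{0\}$ form a set with large intersection and of Hausdorff dimension
\[m(n-1)+\inf\Big\{0<t\le m:\ t=m\ \text{ or }\ \sum_q|q|^{m-t}\hc^t(A_q)<\infty\Big\}.\]
For $n\ge2$ and primitive $q$ we prove a zero--full law for general Hausdorff measures. For $n=1$ no such law holds, even for Lebesgue measure, and we find the optimal substitute, in which the loss is the maximal order of the divisor function. These results come from one theorem on open sets invariant under closed subgroups of a torus. It also determines exactly the sequences of subgroups for which the Hausdorff--Cantelli lemma is always sharp.
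\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}
Let $\T^d=\R^d/\Z^d$, and let $\{E_k\}_{k\ge1}$ be open subsets of $\T^d$. We study the set $\limsup E_k$ of points that lie in infinitely many of them. Upper bounds for its size come from the Hausdorff--Cantelli lemma \cite[Lemma 3.10]{BD99}. If each $E_k$ is covered as economically as possible, the lemma reads
\begin{equation}\label{eq:HC}
\sum_{k\ge1}\hc^f(E_k)<\infty\quad\Longrightarrow\quad\hme^f\Big(\limsup_{k\to\infty}E_k\Big)=0,
\end{equation}
where $\hc^f$ and $\hme^f$ are Hausdorff content and Hausdorff measure. Lower bounds are the hard part of the theory. Their main source is the mass transference principle (MTP) of Beresnevich and Velani \cite{BV06}, together with its versions for other shapes \cite{AB19,AB18,He24,KR21,LLVWZ,WW21,Zh21}. To apply any of these, one must first find larger sets for which a Lebesgue measure statement is available.

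In the classical problems, this work ends by confirming the bound given by \eqref{eq:HC}. The aim of this paper is to prove the general theorem behind that outcome. In a linear problem, each $E_k$ is invariant under a closed subgroup $H_k$ of $\T^d$. We give a necessary and sufficient condition on $\{H_k\}$ for \eqref{eq:HC} to be sharp for all invariant open sets, and another for it always to give the correct dimension. The second condition holds for simultaneous approximation and for all systems of linear forms. Nothing is assumed about shape, position, monotonicity, ubiquity or full measure.

We fix some notation and then describe the closest earlier results.

The relation $a\lesssim b$ stands for $a\le Cb$ with a constant $C$, and $a\asymp b$ for $a\lesssim b\lesssim a$. We write $|\cdot|$ for the maximum norm, $\dist$ for the induced metric on $\T^d$, and $\lm$ for Lebesgue measure on a torus. Balls $B(x,r)$ are open, and $\Delta(A,r)=\{x:\dist(x,A)<r\}$. The distance from a real number to $\Z$ is $\|\cdot\|$, and i.m.\ abbreviates infinitely many.

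A {\em dimension function} is a continuous nondecreasing function $f$ on $[0,\infty)$ with $f(0)=0$. We write $f\preceq d$ if $f(r)/r^d$ is nonincreasing and, as a harmless normalisation, $f(1)=1$. In that case
\begin{equation}\label{eq:f}
r^d\le f(r)\le1\quad(0<r\le1),\qquad f(\lambda r)\le\lambda^df(r)\quad(\lambda\ge1).
\end{equation}
For any positive function $h$ on $(0,1]$, monotonic or not, put
\[\hc^h(A)=\inf\Big\{\sum_ih(r_i):A\subset\bigcup_iB(x_i,r_i),\ 0<r_i\le1/2\Big\}.\]
The measure $\hme^f$ is obtained by requiring $r_i\le\eta$ and letting $\eta\to0$. For $f(r)=r^s$ we write $\hc^s$ and $\hme^s$. By \eqref{eq:f}, using diameters instead of radii would affect none of our statements.

\subsection{MTP from balls to open sets}
The following extension of the principle in \cite{BV06} is due to Koivusalo and Rams for dimension and to Zhong for measure. He \cite{He24} added the large intersection property and derived several other principles from it. See also Eriksson-Bique \cite{Er24}.

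\begin{thm}[\cite{KR21,Zh21}, {\cite[Theorem 2.5]{He24}}]\label{t:BtO}
Let $f\preceq d$. Let $B_k$ be balls whose radii tend to $0$, with $\lm(\limsup B_k)=1$. If $E_k\subset B_k$ are open and $\hc^f(E_k)\gtrsim\lm(B_k)$, then $\hme^f(\limsup E_k)=\hme^f(\T^d)$.
\end{thm}

Here the sets $E_k$ may have any shape, but the balls $B_k$ and their full measure statement have to be supplied. The condition is sufficient only.

\subsection{Systems of linear forms}
Let $m,n\ge1$, and regard the points of $\T^{mn}$ as $m\times n$ matrices. For $q\in\Z^n\setminus\{0\}$, define $\pi_q\colon\T^{mn}\to\T^m$ by $\pi_q(X)=Xq$. Given a family $\bA=\{A_q\}$ of subsets of $\T^m$, called {\em targets}, set
\[W(\bA)=\{X\in\T^{mn}:Xq\in A_q\text{ for i.m.\ }q\in\Z^n\setminus\{0\}\}.\]
Targets may be empty, so restrictions on $q$ are included. Let $W'(\bA)$ be defined in the same way with $q$ restricted to primitive vectors.

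When the targets are balls, we are in the setting of the theorems of Jarn\'ik and Besicovitch; see \cite{AB18} and the references there. For rectangles centred at $0$ and parallel to the axes, with sides $\psi_1(q),\dots,\psi_m(q)$, the dimension was found by Rynne \cite{Ry98} and by Rynne and Dickinson \cite{RD00} when the $\psi_i$ are powers. General monotonic $\psi_i$, with $n=1$, were treated by Wang and Wu \cite{WW21} and by Li, Liao, Velani, Wang and Zorin \cite{LLVWZ}, each time through a new MTP for rectangles.

He \cite{He25} then obtained the Hausdorff measure for such rectangles. His theorem assumes that $f$ lies between two consecutive integer powers, and that the $\psi_i$ are monotonic or, for $n\ge2$, depend only on $|q|$. He observed that the answer is governed by the contents of the individual sets $\pi_q^{-1}A_q$. The hyperbolic targets of multiplicative approximation are studied in \cite{HS18,He25}.

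For general targets, there is a classical theorem for Lebesgue measure.

\begin{thm}[Sprind\v zuk {\cite[Chapter 1]{Sp79}}]\label{t:Sp}
Let $n\ge2$ and let the targets be measurable. Then $\lm(W'(\bA))$ is $0$ or $1$ according as the sum of $\lm(A_q)$ over primitive $q$ converges or diverges.
\end{thm}

\subsection{Arbitrary shapes in random position}
A dimension formula for general shapes is known when the sets are placed at random.

\begin{thm}[Feng, J\"arvenp\"a\"a, J\"arvenp\"a\"a and Suomala \cite{FJJS}]\label{t:random}
Let $E_k\subset\T^d$ be open, and let $\omega_k$ be independent and uniformly distributed on $\T^d$. Almost surely, $\limsup(\omega_k+E_k)$ has Hausdorff dimension
\begin{equation}\label{eq:s0}
s\big(\{E_k\}\big):=\inf\Big\{0<s\le d:\ s=d\ \text{ or }\ \sum_k\hc^s(E_k)<\infty\Big\}.
\end{equation}
\end{thm}

There is good reason to doubt that simultaneous approximation ($n=1$) behaves in this way. For general targets, the sets $\{x:qx\in A_q\}$ are far from independent, and any finite number of them can coincide. This is the mechanism behind the example of Duffin and Schaeffer \cite{DS41}. Related constructions give Rudin's divergent Riemann sums \cite{Ru64} and Marstrand's disproof of Khintchine's conjecture on strong uniform distribution \cite{Ma70}. In particular, Theorem \ref{t:Sp} has no analogue for $n=1$ that an MTP could transfer. We shall see that the dimension is nevertheless always given by \eqref{eq:s0}.

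\section{Main results}\label{s:main}
\subsection{Large intersection property}
We use He's refinement of the classes introduced by Falconer \cite{Fal94}.

\begin{defn}[{\cite[Definition 2.3]{He24}}]
Let $f\preceq d$. A $G_\delta$-set $A\subset\T^d$ belongs to $\scg^f(\T^d)$ if $\hc^f(A\cap B)\gtrsim\hc^f(B)$ uniformly over all balls $B$. For $f(r)=r^s$, the class is denoted by $\scg^s(\T^d)$.
\end{defn}

\begin{thm}[{\cite[Theorem 2.4]{He24}}]\label{t:He}
Let $f\preceq d$. Countable intersections of members of $\scg^f(\T^d)$ belong to $\scg^f(\T^d)$, and every member $A$ satisfies $\hme^f(A)=\hme^f(\T^d)$.
\end{thm}

Apart from textbook facts, this is the only result that our proofs take from the literature.

\subsection{Statement of results}
Let $\{H_k\}_{k\ge1}$ be closed subgroups of $\T^d$, with annihilators
\[H_k^\perp=\{\xi\in\Z^d:\xi\cdot x\in\Z\text{ for all }x\in H_k\}.\]

\begin{defn}
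A sequence $\{E_k\}$ is {\em adapted} to $\{H_k\}$ if each $E_k\subset\T^d$ is open and $E_k+H_k=E_k$. The {\em multiplicity} of $\xi\in\Z^d\setminus\{0\}$ is
\[\nu(\xi)=\#\{k:\xi\in H_k^\perp\}.\]
A {\em weight} is a nondecreasing function $D\colon[1,\infty)\to[1,\infty)$ such that, for some $C_0\ge1$,
\begin{equation}\label{eq:weight}
D(\lambda t)\le C_0\lambda D(t)\quad\text{for all }\lambda,t\ge1.
\end{equation}
\end{defn}

All our lower bounds come from the following converse to \eqref{eq:HC}.

\begin{thm}\label{t:main}
Let $D$ be a weight such that $\nu(\xi)\le D(|\xi|)$ for all $\xi\ne0$. Let $f\preceq d$, and put
\begin{equation}\label{eq:fD}
f_D(r)=\frac{f(r)}{D\big(f(r)^{-1/d}\big)}.
\end{equation}
Then for every adapted sequence $\{E_k\}$,
\[\sum_{k\ge1}\hc^{f_D}(E_k)=\infty\quad\Longrightarrow\quad\limsup_{k\to\infty}E_k\in\scg^f(\T^d).\]
\end{thm}

This is precise enough to decide when the Hausdorff--Cantelli lemma is sharp, both for measure and for dimension.

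\begin{thm}\label{t:measure}
The following are equivalent.
\begin{enumerate}[(1)]
\item The multiplicity $\nu$ is bounded.
\item For every $f\preceq d$ and every adapted sequence $\{E_k\}$,
\[\hme^f\Big(\limsup_{k\to\infty}E_k\Big)=\begin{cases}0&\text{if }\sum_k\hc^f(E_k)<\infty,\\ \hme^f(\T^d)&\text{if }\sum_k\hc^f(E_k)=\infty.\end{cases}\]
\end{enumerate}
When they hold, divergence of the series implies $\limsup E_k\in\scg^f(\T^d)$.
\end{thm}

\begin{thm}\label{t:dimension}
The following are equivalent.
\begin{enumerate}[(1)]
\item For every $\epsilon>0$, one has $\sup_{\xi\ne0}\nu(\xi)|\xi|^{-\epsilon}<\infty$.
\item For every adapted sequence $\{E_k\}$, one has $\hdim(\limsup E_k)=s(\{E_k\})$.
\end{enumerate}
When they hold, $\limsup E_k\in\scg^s(\T^d)$ for all $0<s<s(\{E_k\})$.
\end{thm}

Our principal application is the Jarn\'ik--Besicovitch theorem for arbitrary targets.

\begin{thm}\label{t:JB}
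Let $m,n\ge1$. Let the targets $A_q\subset\T^m$ be open, infinitely many of them being non-empty. Then
\[\hdim W(\bA)=m(n-1)+\inf\Big\{0<t\le m:\ t=m\ \text{ or }\ \sum_{q\ne0}|q|^{m-t}\hc^t(A_q)<\infty\Big\},\]
and $W(\bA)\in\scg^s(\T^{mn})$ for all $0<s<\hdim W(\bA)$.
\end{thm}

\begin{rem}
The dimension depends on each target only through its contents. It is therefore unchanged if every $A_q$ is moved by its own translation, or by its own bi-Lipschitz homeomorphism with uniformly bounded constants. By Theorem \ref{t:He}, any countable intersection of such sets $W(\bA)$ has dimension equal to the infimum of their dimensions.
\end{rem}

For $n\ge2$ we obtain the Hausdorff measure version of Theorem \ref{t:Sp}. Given $f\preceq mn$, define
\begin{equation}\label{eq:fq}
f_q(\rho)=|q|^m\Big(\frac{\rho}{|q|}\Big)^{-m(n-1)}f\Big(\frac{\rho}{|q|}\Big).
\end{equation}

\begin{thm}\label{t:KGJ}
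Let $n\ge2$, let $f\preceq mn$, and let the targets be open. If
\begin{equation}\label{eq:series}
\sum_{q\ \mathrm{primitive}}\hc^{f_q}(A_q)
\end{equation}
converges, then $\hme^f(W'(\bA))=0$. If it diverges, then $W'(\bA)\in\scg^f(\T^{mn})$, and in particular $\hme^f(W'(\bA))=\hme^f(\T^{mn})$.
\end{thm}

\begin{rem}
The same law holds for $W(\bA)$ whenever the series over all $q\ne0$ converges or diverges together with \eqref{eq:series}. This is so if $n\ge3$ and targets with the same $|q|$ are translates of one another, because a positive proportion of the vectors of each norm are then primitive. Some restriction on parallel vectors is necessary, by Theorem \ref{t:measure}.
\end{rem}

For $n=1$ we determine exactly how much of the zero--full law survives. Let $\tau(N)$ be the number of positive divisors of $N$, and let $\tau^*(t)=\max_{N\le t}\tau(N)$. Call a weight $D$ {\em slow} if for each $\eta>0$ one has $D(\lambda t)\lesssim\lambda^\eta D(t)$ uniformly in $\lambda,t\ge1$. We check in Section \ref{s:sim} that $\tau^*$ is a slow weight.

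\begin{thm}\label{t:sim}
Let $n=1$, let $0<s<m$, and let $D$ be a slow weight. Put $h(r)=r^s/D(r^{-s/m})$. The implication
\begin{equation}\label{eq:imp}
\sum_{q\ne0}\hc^h(\pi_q^{-1}A_q)=\infty\quad\Longrightarrow\quad\hme^s\big(W(\bA)\big)=\infty
\end{equation}
holds for all families of open targets if and only if $D\gtrsim\tau^*$. If $D\gtrsim\tau^*$ fails, there are targets for which the series diverges and $\hme^s(W(\bA))=0$.
\end{thm}

\begin{rem}
By Wigert's theorem \cite[Theorem 317]{HW}, the threshold is
\[h(r)=r^s\exp\Big(-\Big(\frac{s\log2}{m}+o(1)\Big)\frac{\log(1/r)}{\log\log(1/r)}\Big).\]
For $n=1$, the loss-free measure laws known for monotonic balls and rectangles are thus not contained in our results. They depend on those shapes, and fail for general ones.
\end{rem}

The contents are easy to evaluate for convex targets. For $\psi_1\ge\dots\ge\psi_m>0$ and $j-1<t\le j$, write $\varphi^t(\psi)=\psi_1\cdots\psi_{j-1}\psi_j^{t-j+1}$.

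\begin{cor}\label{c:box}
Let $S\subset\Z^n\setminus\{0\}$ be infinite, and let $A_q=\emptyset$ for $q\notin S$. For $q\in S$, let $A_q$ be the image in $\T^m$ of an open rectangle with any centre, any orientation and any sides $1\ge\psi_1(q)\ge\dots\ge\psi_m(q)>0$. Then
\[\hdim W(\bA)=m(n-1)+\inf\Big\{0<t\le m:\ t=m\ \text{ or }\ \sum_{q\in S}|q|^{m-t}\varphi^t\big(\psi(q)\big)<\infty\Big\}.\]
If $n\ge2$ and $f\preceq mn$, then $\hme^f(W'(\bA))$ is zero or full according to the convergence or divergence of
\[\sum_{q\in S,\ q\ \mathrm{primitive}}\ \inf_{0<r\le1/2}\ \frac{f(r)}{r^{mn}}\prod_{i=1}^m\min\big\{1,\psi_i(q)+|q|r\big\}.\]
\end{cor}

\begin{rem}
The first part extends the dimension formulae for weighted approximation in \cite{Ry98,RD00,WW21,LLVWZ}, with no distinction between the bounded and unbounded cases. For example, $n=1$, $m=2$ and sides $|q|^{-w}$, $e^{-|q|}$ give the value $\min\{1,3/(1+w)\}$ found in \cite{LLVWZ}.
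\end{rem}

Theorem \ref{t:JB} also applies to neighbourhoods of sets that lack the local scaling property of \cite{AB19}. Here is an example.

\begin{cor}\label{c:example}
Let $w\ge2$. The set of $x\in\T$ such that $\inf_{k\in\N}\|qx-1/k\|<q^{-w}$ for i.m.\ $q\in\N$ has Hausdorff dimension
\[\frac{1+\sqrt{9+8w}}{2+2w}.\]
\end{cor}

Our last application concerns shrinking targets for sequences of matrices, a subject surveyed in \cite{HHL26}. The matrices need not commute or be diagonalisable.

\begin{cor}\label{c:matrix}
Let $M_k$ be nonsingular integer $d\times d$ matrices whose smallest singular values $\sigma_k$ satisfy $\log\sigma_k/\log k\to\infty$. Let $A_k\subset\T^d$ be open. Then
\[\hdim\{x\in\T^d:M_kx\in A_k\text{ for i.m.\ }k\}=s\big(\{M_k^{-1}A_k\}\big),\]
and this set lies in $\scg^s(\T^d)$ for every smaller $s>0$. If $A_k$ is the image of a bounded open convex set, then for $0<s\le d$,
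\[\hc^s(M_k^{-1}A_k)\asymp\inf_{0<r\le1/2}r^{s-d}\lm\big(A_k+M_kB(0,r)\big).\]
\end{cor}

\begin{rem}
The main step in the proof of Theorem \ref{t:main} attaches to any open set $E$ a function $\phi$ (Proposition \ref{p:phi}). This function has all the translation symmetries of $E$, its integral dominates the content of $E$, and it is positive only near balls in which $E$ has large content. It replaces the enlarged balls and rectangles that are chosen by hand when an MTP is applied. Comparisons between the capacity of a set and the measure of an enlargement occur in potential theory \cite{AiBo96}. The use of the divisor bound on the Fourier side is familiar from Kaufman's work \cite{Ka81}. Since $E$ may have structure at arbitrarily small scales, that bound cannot be used directly. We damp $\phi$ at small scales by just the amount that compensates for it.
\end{rem}

\section{Properties of Hausdorff content and the class $\scg^f(\T^d)$}\label{s:aux}
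This section contains a criterion for membership of $\scg^f(\T^d)$ and two computations of content. Only the criterion is needed for Theorem \ref{t:main}. Dyadic cubes are half-open, the torus itself is one of them, and $\ell(Q)$ is the side of $Q$.

\subsection{A pointwise criterion}
The next lemma is in substance a form of Theorem \ref{t:BtO}. We give a short proof which, like that of \cite{Er24}, argues directly with covers.

\begin{lem}\label{l:criterion}
Let $f\preceq d$ and let $U\subset\T^d$ be open. If
\begin{equation}\label{eq:density}
\limsup_{r\to0}r^{-d}\hc^f\big(U\cap B(x,r)\big)>0\quad\text{for $\lm$-almost every }x,
\end{equation}
then $U\in\scg^f(\T^d)$.
\end{lem}
\begin{proof}
Let $Q$ be a dyadic cube and let $\{I_j\}$ be dyadic cubes covering $U\cap Q$. We claim that
\begin{equation}\label{eq:net}
\sum_jf\big(\ell(I_j)\big)\ge f\big(\ell(Q)\big).
\end{equation}
This is clear if the sum is infinite or if some $I_j$ contains $Q$. Otherwise, after discarding redundant cubes, we may assume that the $I_j$ are disjoint subcubes of $Q$. The function
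\[g=\sum_j\frac{f(\ell(I_j))}{\ell(I_j)^d}\,\chi_{I_j}\]
is then integrable. By \eqref{eq:f}, it is at least $1$ on $V=\bigcup_jI_j$.

Suppose that $\lm(Q\setminus V)>0$. Choose an interior point $x$ of $Q$, outside $V$, which is a Lebesgue point of $g$ and satisfies the inequality in \eqref{eq:density}. Since $g(x)=0$,
\begin{equation}\label{eq:leb}
\int_{B(x,2r)}g\,d\lm=o(r^d)\quad\text{as }r\to0.
\end{equation}
A cube $I_j$ that meets $B(x,r)$ and has side larger than $r$ contributes at least $r^d$ to this integral. So for small $r$, every $I_j$ meeting $B(x,r)$ has side at most $r$ and lies in $B(x,2r)$. These cubes cover $U\cap B(x,r)$, whence
\[\hc^f\big(U\cap B(x,r)\big)\le\sum_{I_j\subset B(x,2r)}f\big(\ell(I_j)\big)\le\int_{B(x,2r)}g\,d\lm.\]
By \eqref{eq:leb}, this contradicts the choice of $x$. Hence $\sum_j\ell(I_j)^d=\ell(Q)^d$, and \eqref{eq:net} follows because $f(r)/r^d$ is nonincreasing.

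A ball of radius $r\le1/2$ is covered by $O(1)$ dyadic cubes of side at most $r$, and it contains a dyadic cube of side at least $r/4$. Thus \eqref{eq:net} and \eqref{eq:f} give $\hc^f(U\cap B(x,r))\gtrsim f(r)\ge\hc^f(B(x,r))$ for all $x$ and $r\le1/2$. The bound for larger balls follows.
\end{proof}

\subsection{Preimages under linear forms}
\begin{lem}\label{l:preimage}
Let $f\preceq mn$, $q\in\Z^n\setminus\{0\}$ and $A\subset\T^m$. Then
\[\hc^f(\pi_q^{-1}A)\asymp\min\big\{1,\hc^{f_q}(A)\big\},\]
with constants depending only on $m$ and $n$. In particular, for $0<t\le m$,
\begin{equation}\label{eq:power}
\hc^{m(n-1)+t}(\pi_q^{-1}A)\asymp\min\big\{1,|q|^{m-t}\hc^t(A)\big\}.
\end{equation}
\end{lem}
\begin{proof}
Write $\pi=\pi_q$ and $G(r)=f(r)/r^{mn}$, so that $f_q(\rho)=\rho^mG(\rho/|q|)$. The map $\pi$ is a surjective homomorphism, so it carries Lebesgue measure to Lebesgue measure. It is Lipschitz with constant $n|q|$.

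\smallskip\noindent\textbf{Upper bound.} Let $\rho\le1/2$ and $r=\rho/|q|$. The $r$-neighbourhood of $\pi^{-1}B(y,\rho)$ lies in $\pi^{-1}B(y,(n+1)\rho)$, which has measure $\lesssim\rho^m$. A maximal $r$-separated subset therefore yields a cover of $\pi^{-1}B(y,\rho)$ by $\lesssim\rho^mr^{-mn}$ balls of radius $r$. Hence $\hc^f(\pi^{-1}B(y,\rho))\lesssim f_q(\rho)$. Now sum over a cover of $A$, and note that $\hc^f(\T^{mn})\lesssim1$.

\smallskip\noindent\textbf{Lower bound.} Let $H=\ker\pi$, and let $\mu_y$ be the $H$-invariant probability measure on $\pi^{-1}(y)$. We first show that
\begin{equation}\label{eq:fibre}
\mu_y\big(B(X,r)\big)\le\mu_0\big(B(0,2r)\big)\lesssim\frac{r^{mn}}{\min\{1,|q|r\}^m}.
\end{equation}
The first inequality follows by translation. For $Z\in\Delta(H,r)$, the ball $B(Z,3r)$ contains a ball of radius $2r$ centred in $H$. By Fubini's theorem,
\[\mu_0\big(B(0,2r)\big)\,\lm\big(\Delta(H,r)\big)\le\int\mu_0\big(B(Z,3r)\big)\,d\lm(Z)\lesssim r^{mn}.\]
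Since $\Delta(H,r)=\pi^{-1}\pi B(0,r)\supset\pi^{-1}B(0,|q|r)$, we obtain \eqref{eq:fibre}.

Let the balls $B_j=B(X_j,r_j)$ cover $\pi^{-1}A$, and put $S=\sum_jf(r_j)$. It suffices to prove $\hc^{f_q}(A)\lesssim S$ when $S$ is smaller than a suitable constant. By \eqref{eq:fibre} and \eqref{eq:f}, the balls with $2n|q|r_j>1$ have total $\mu_y$-measure $\lesssim S$. So for every $y\in A$, the remaining balls have total $\mu_y$-measure at least $1/2$.

For each remaining ball, $\pi B_j$ is covered by at most $2^m$ dyadic cubes whose side lies in $[2n|q|r_j,4n|q|r_j)$. Give each of these cubes the mass $Cr_j^{mn}(|q|r_j)^{-m}$, and let $c_I$ be the total mass received by the cube $I$. If the constant $C$ is large enough, then \eqref{eq:fibre} and the monotonicity of $G$ give
\[\sum_{I\ni y}c_I\ge1\quad(y\in A),\qquad\sum_Ic_If_q\big(\ell(I)\big)\lesssim\sum_jr_j^{mn}G(r_j)=S.\]
For $0<\theta<1$, let $\mathcal I_\theta$ be the family of dyadic cubes $I$ such that
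\[\sum_{J\supsetneq I}c_J\le\theta<\sum_{J\supseteq I}c_J.\]
Each $\mathcal I_\theta$ covers $A$. A given cube $I$ belongs to $\mathcal I_\theta$ for a set of $\theta$ of length at most $c_I$. Averaging over $\theta$, we find one for which $\sum_{I\in\mathcal I_\theta}f_q(\ell(I))\lesssim S$. Finally, a cube of side $\ell$ is covered by $2^m$ balls of radius $\ell/2$, and $f_q(\ell/2)\lesssim f_q(\ell)$.

For $f(r)=r^{m(n-1)+t}$ one has $f_q(\rho)=|q|^{m-t}\rho^t$, which gives \eqref{eq:power}.
\end{proof}

\subsection{Convex sets translated by a subgroup}
\begin{lem}\label{l:convex}
Let $H\subset\T^d$ be a closed subgroup, let $C\subset\R^d$ be non-empty, bounded, open and convex, and let $E=H+C\subset\T^d$. For $f\preceq d$,
\[\hc^f(E)\asymp\inf_{0<r\le1/2}\frac{f(r)}{r^d}\,\lm\big(\Delta(E,r)\big),\]
with constants depending only on $d$.
\end{lem}
\begin{proof}
Denote the infimum by $\kappa$. The set $E$ is covered by $\lesssim r^{-d}\lm(\Delta(E,r))$ balls of radius $r$, so $\hc^f(E)\lesssim\kappa$.

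Conversely, let $B$ be a ball of radius $r\le1/2$ containing a point $x\in E$. A maximal $4r$-separated set $\{x_j\}\subset E$ has $\gtrsim r^{-d}\lm(\Delta(E,r))$ elements. The sets $x_j-x+(E\cap B)$ are disjoint and lie in $H+(C-C+C)$. By John's ellipsoid theorem, this last set is covered by $O(1)$ translates of $E$. Therefore
\[r^{-d}\lm\big(\Delta(E,r)\big)\,\lm(E\cap B)\lesssim\lm(E),\]
and so $\kappa\,\lm(E\cap B)\lesssim f(r)\lm(E)$. Summing over a cover of $E$ gives $\kappa\lesssim\hc^f(E)$.
\end{proof}

\section{Proof: Converse to the Hausdorff--Cantelli lemma}\label{s:proof}
Here we prove Theorem \ref{t:main}. The function $f\preceq d$ and the weight $D$ are fixed, and $C_0$ is the constant in \eqref{eq:weight}.

\subsection{Construction of the function $\phi$}
\begin{prop}\label{p:phi}
Let $j_0\ge3$ be an integer. For every open set $E\subset\T^d$ there is a Borel function $\phi\colon\T^d\to[0,1]$ with the following properties.
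\begin{enumerate}[\upshape(P1)]
\item If $E+z=E$, then $\phi(x+z)=\phi(x)$ for all $x$.
\item If $\phi(x)>0$, then $\hc^f(E\cap B(x,3r))\ge r^d$ for some $0<r\le2^{-j_0}$.
\item If $t\ge1$ and $\dist(x,x')\le1/t$, then $|\phi(x)-\phi(x')|\le C_0/D(t)$.
\item $\hc^{f_D}(E)\lesssim\int\phi\,d\lm$, with a constant that may depend on $j_0$ but not on $E$.
\end{enumerate}
\end{prop}
\begin{proof}
For $j\ge j_0$, let
\[Y_j=\big\{y\in\T^d:\hc^f\big(E\cap B(y,2^{-j})\big)\ge2^{-jd}\big\}.\]
Define
\[u_j(x)=\max\big\{0,1-2^{j-1}\dist(x,Y_j)\big\},\qquad\phi=\sup_{j\ge j_0}\frac{u_j}{D(2^j)},\]
where $u_j=0$ if $Y_j$ is empty.

Content is translation invariant, so a translation that preserves $E$ preserves every $Y_j$. This proves (P1). If $u_j(x)>0$, there is $y\in Y_j$ with $\dist(x,y)<2\cdot2^{-j}$. Then $B(y,2^{-j})\subset B(x,3\cdot2^{-j})$, which proves (P2).

If $\dist(x,x')\le1/t$, then
\[\frac{|u_j(x)-u_j(x')|}{D(2^j)}\le\frac{\min\{1,2^j/t\}}{D(2^j)}\le\frac{C_0}{D(t)}.\]
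The last step uses the monotonicity of $D$ when $2^j\ge t$, and \eqref{eq:weight} when $2^j<t$. The bound passes to the supremum, which proves (P3).

For (P4), observe that
\begin{equation}\label{eq:philower}
\phi\ge\frac1{2D(2^j)}\quad\text{on }B(y,2^{-j}),\text{ for every }y\in Y_j.
\end{equation}

\noindent\textbf{Case 1:} $Y_j\ne\emptyset$ for some $j\le j_0+2$. By \eqref{eq:philower}, $\int\phi\,d\lm$ is bounded below independently of $E$. This suffices, since $\hc^{f_D}(\T^d)<\infty$.

\smallskip\noindent\textbf{Case 2:} $Y_j=\emptyset$ for all $j\le j_0+2$. By \eqref{eq:f} and a comparison of volumes, $\hc^f(B(y,r))\ge r^d$ for $r\le1/2$. As $E$ is open, each $y\in E$ therefore belongs to some $Y_j$. Let $j(y)\ge j_0+3$ be the least such index, and put $r_y=2^{-j(y)}$. Minimality gives
\[\hc^f\big(E\cap B(y,8r_y)\big)<(8r_y)^d.\]
Cover $E\cap B(y,8r_y)$ by balls whose radii $\rho_i$ satisfy $\sum_if(\rho_i)<(8r_y)^d$. In particular, $f(\rho_i)^{-1/d}>1/(8r_y)$ for every $i$. By \eqref{eq:fD} and \eqref{eq:weight},
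\[\hc^{f_D}\big(E\cap B(y,8r_y)\big)\le\frac{\sum_if(\rho_i)}{D(1/(8r_y))}\lesssim\frac{r_y^d}{D(1/r_y)}\lesssim\int_{B(y,r_y)}\phi\,d\lm,\]
where the last step is \eqref{eq:philower}. The $5r$-covering lemma provides countably many points $y\in E$ for which the balls $B(y,r_y)$ are disjoint and the balls $B(y,8r_y)$ cover $E$. Summing over these points proves (P4).
\end{proof}

\subsection{A Fourier estimate}
The point of the next lemma is that its right-hand side is linear in $\phi$, and that no factor is lost in summing over scales.

\begin{lem}\label{l:fourier}
If a Borel function $\phi\colon\T^d\to[0,1]$ satisfies {\upshape(P3)}, then
\[\sum_{\xi\ne0}D(|\xi|)\,|\widehat\phi(\xi)|^2\le16C_0\int\phi\,d\lm.\]
\end{lem}
\begin{proof}
For $i\ge0$, let $\Xi_i=\{\xi\ne0:2^i\le D(|\xi|)<2^{i+1}\}$. Suppose that $\Xi_i$ is non-empty, and let $t$ be the least value of $|\xi|$ on it. Then $D(t)\ge2^i$.

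Let $z$ be uniformly distributed on $[-1/t,1/t]^d$. Every $\xi\in\Xi_i$ has a coordinate of modulus at least $t$, so
\[\mathbb E\,|1-e^{2\pi\mathrm i\xi\cdot z}|^2=2-2\prod_{l=1}^d\frac{\sin(2\pi\xi_l/t)}{2\pi\xi_l/t}\ge2-\frac1\pi\ge1.\]
By Parseval's identity,
\[\sum_{\xi\in\Xi_i}|\widehat\phi(\xi)|^2\le\mathbb E\int|\phi(x+z)-\phi(x)|^2\,d\lm(x).\]
The difference $|\phi(x+z)-\phi(x)|$ is at most $C_02^{-i}$ by (P3). Since $\phi\ge0$, it is also at most $\max\{\phi(x),\phi(x+z)\}$. Hence
\begin{equation}\label{eq:block}
\sum_{\xi\in\Xi_i}D(|\xi|)\,|\widehat\phi(\xi)|^2\le4\int2^i\min\{\phi,C_02^{-i}\}^2\,d\lm.
\end{equation}
For every $a>0$,
\[\sum_{i\ge0}2^i\min\{a,C_02^{-i}\}^2=\sum_{2^i\le C_0/a}2^ia^2+\sum_{2^i>C_0/a}C_0^22^{-i}\le4C_0a.\]
Summing \eqref{eq:block} over $i$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Fix $j_0\ge3$, and let $\phi_k$ be the function attached to $E_k$ by Proposition \ref{p:phi}. Put
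\[S_N=\sum_{k\le N}\phi_k,\qquad a_N=\int S_N\,d\lm.\]
By (P4) and the divergence hypothesis, $a_N\to\infty$.

By (P1), $\phi_k$ is $H_k$-invariant, so $\widehat{\phi_k}$ vanishes outside $H_k^\perp$. For a given $\xi\ne0$, at most $\nu(\xi)\le D(|\xi|)$ of the numbers $\widehat{\phi_k}(\xi)$ are therefore non-zero. The Cauchy--Schwarz inequality and Lemma \ref{l:fourier} give
\[\int(S_N-a_N)^2\,d\lm=\sum_{\xi\ne0}\Big|\sum_{k\le N}\widehat{\phi_k}(\xi)\Big|^2\le\sum_{k\le N}\sum_{\xi\ne0}D(|\xi|)\,|\widehat{\phi_k}(\xi)|^2\le16C_0a_N.\]
By Chebyshev's inequality, $\lm\{S_N\le a_N/2\}\to0$. Since $S_N$ is nondecreasing in $N$, it follows that $\sum_k\phi_k=\infty$ almost everywhere. Thus almost every $x$ satisfies $\phi_k(x)>0$ for infinitely many $k$.

Let $U_K=\bigcup_{k\ge K}E_k$. By (P2), for almost every $x$ there is $0<r\le2^{-j_0}$ such that
\[\hc^f\big(U_K\cap B(x,3r)\big)\ge r^d.\]
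This holds for each $j_0\ge3$, so $U_K$ satisfies \eqref{eq:density}. Lemma \ref{l:criterion} gives $U_K\in\scg^f(\T^d)$ for every $K$. By Theorem \ref{t:He},
\[\limsup_{k\to\infty}E_k=\bigcap_{K\ge1}U_K\in\scg^f(\T^d).\]
This proves Theorem \ref{t:main}.

\section{Proof: When the Hausdorff--Cantelli lemma is sharp}\label{s:iff}
The necessity parts of Theorems \ref{t:measure} and \ref{t:dimension} repeat one set many times, in the manner of \cite{DS41}. For $\xi\in\Z^d\setminus\{0\}$ and $0<\rho\le1/2$, let
\[F(\xi,\rho)=\{x\in\T^d:\|\xi\cdot x\|<\rho\}.\]
This set is $H_k$-invariant whenever $\xi\in H_k^\perp$. By \eqref{eq:power} with $m=1$ and $n=d$,
\begin{equation}\label{eq:strip}
\hc^{d-1+t}\big(F(\xi,\rho)\big)\asymp\min\{1,|\xi|^{1-t}\rho^t\}\qquad(0<t\le1).
\end{equation}
Given non-zero vectors $\xi_j$, numbers $\rho_j$, and disjoint non-empty finite sets $K_j\subset\{k:\xi_j\in H_k^\perp\}$, define
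\begin{equation}\label{eq:repeat}
E_k=F(\xi_j,\rho_j)\ \text{ for }k\in K_j,\qquad E_k=\emptyset\ \text{ for all other }k.
\end{equation}
This sequence is adapted, and $\limsup_kE_k=\limsup_jF(\xi_j,\rho_j)$.

\begin{proof}[Proof of Theorem \ref{t:measure}]
If $\nu$ is bounded, apply Theorem \ref{t:main} with a constant weight. Then $f_D$ is a constant multiple of $f$, so divergence gives $\limsup E_k\in\scg^f(\T^d)$. Together with Theorem \ref{t:He} and \eqref{eq:HC}, this proves (2).

Suppose that $\nu$ is unbounded, and fix any $0<t\le1$. We can choose $\xi_j$ and $K_j$ inductively with $\#K_j=2^j$. Define $\rho_j$ by $|\xi_j|^{1-t}\rho_j^t=2^{-j}$, and let $E_k$ be given by \eqref{eq:repeat}. With $s=d-1+t$, \eqref{eq:strip} gives
\[\sum_k\hc^s(E_k)=\infty,\qquad\sum_j\hc^s\big(F(\xi_j,\rho_j)\big)<\infty.\]
The second relation and \eqref{eq:HC} show that $\hme^s(\limsup E_k)=0$. So (2) fails.
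\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dimension}]
The bound $\hdim(\limsup E_k)\le s(\{E_k\})$ always holds, by \eqref{eq:HC}.

Assume (1), and let $0<s<s(\{E_k\})$. Choose $0<\epsilon\le1$ with $s':=s(1+\epsilon/d)<s(\{E_k\})$. For large $C$, the weight $D(t)=Ct^\epsilon$ satisfies $\nu(\xi)\le D(|\xi|)$. If $f(r)=r^s$, then $f_D(r)=r^{s'}/C$, and $\sum_k\hc^{s'}(E_k)=\infty$. Theorem \ref{t:main} gives $\limsup E_k\in\scg^s(\T^d)$. By Theorem \ref{t:He}, its dimension is at least $s$. This proves (2) and the final assertion.

Suppose that (1) fails, so that $\nu(\xi)|\xi|^{-\epsilon}$ is unbounded for some $\epsilon>0$. We can choose $\xi_j$ and $K_j$ inductively with $\#K_j\ge2^j|\xi_j|^\epsilon$. Put $\rho_j=1/\#K_j$ in \eqref{eq:repeat}. For every $0<s\le d$,
\[\sum_k\hc^s(E_k)\ge\sum_k\hc^d(E_k)\asymp\sum_j\rho_j\,\#K_j=\infty,\]
so $s(\{E_k\})=d$. On the other hand, for $t=1/(1+\epsilon)$, \eqref{eq:strip} gives
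\[\hc^{d-1+t}\big(F(\xi_j,\rho_j)\big)\lesssim|\xi_j|^{1-t-\epsilon t}\,2^{-jt}=2^{-jt}.\]
By \eqref{eq:HC}, $\hdim(\limsup E_k)\le d-1+t<d$. So (2) fails.
\end{proof}

\section{Application: Linear forms with arbitrary targets}\label{s:forms}
We take $d=mn$, $H_q=\ker\pi_q$ and $E_q=\pi_q^{-1}A_q$, with the vectors $q$ enumerated in any order. The sequence $\{E_q\}$ is adapted, and its $\limsup$ is $W(\bA)$.

A character that is trivial on $H_q$ factors through $\pi_q$. Hence $H_q^\perp$ consists of the integer matrices $pq^{\mathsf T}$ with $p\in\Z^m$. Let $\xi\ne0$, and fix a non-zero entry $\xi_{ij}$. If $\xi=pq^{\mathsf T}$, then the $i$th row of $\xi$ equals $p_iq^{\mathsf T}$. So $p_i$ divides $\xi_{ij}$ and determines $q$. It follows that
\begin{equation}\label{eq:mult}
\#\{q:\xi\in H_q^\perp\}\le2\tau^*(|\xi|),\qquad\#\{q\text{ primitive}:\xi\in H_q^\perp\}\le2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:JB}]
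By \eqref{eq:mult} and the divisor bound $\tau^*(t)\lesssim t^\epsilon$, Theorem \ref{t:dimension} applies. It remains to evaluate $s(\{E_q\})$.

If $f(r)=r^s$ with $0<s\le m(n-1)$, then $f_q\ge1$ on $(0,1]$. By Lemma \ref{l:preimage}, $\hc^s(E_q)\gtrsim1$ whenever $A_q\ne\emptyset$, so $\sum_q\hc^s(E_q)$ diverges. If $s=m(n-1)+t$ with $0<t\le m$, then by \eqref{eq:power} this series converges exactly when $\sum_q|q|^{m-t}\hc^t(A_q)$ does.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:KGJ}]
By \eqref{eq:mult}, Theorem \ref{t:measure} applies to the subgroups $H_q$ with $q$ primitive. By Lemma \ref{l:preimage}, the sum of $\hc^f(E_q)$ over these $q$ converges exactly when \eqref{eq:series} does.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:box}]
The projection $\R^m\to\T^m$ has bounded multiplicity on sets of bounded diameter. Hence, for $q\in S$ and $\rho>0$,
\begin{equation}\label{eq:boxvol}
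\lm\big(\Delta(A_q,\rho)\big)\asymp\prod_{i=1}^m\min\{1,\psi_i(q)+\rho\}.
\end{equation}
If $j-1<t\le j$, the function $\rho\mapsto\rho^{t-m}\prod_i\max\{\psi_i,\rho\}$ is nonincreasing for $\rho\le\psi_j$ and nondecreasing for $\rho\ge\psi_j$. Its minimum is $\varphi^t(\psi)$. Lemma \ref{l:convex}, with the trivial subgroup of $\T^m$, gives $\hc^t(A_q)\asymp\varphi^t(\psi(q))$. The first assertion now follows from Theorem \ref{t:JB}.

Next, $E_q=H_q+C$ for a bounded open convex set $C\subset\R^{mn}$, and
\[\Delta(E_q,r)=\pi_q^{-1}\Delta\big(A_q,(|q_1|+\dots+|q_n|)r\big).\]
By Lemma \ref{l:convex} and \eqref{eq:boxvol}, $\hc^f(E_q)$ is comparable to the term of the series in the second assertion. Theorem \ref{t:measure} and \eqref{eq:mult} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:example}]
Let $F=\{1/k:k\in\N\}\subset\T$ and $0<t\le1$. For small $\rho$, choose an integer $K\asymp\rho^{-t/(1+t)}$. Then $K\rho^t\asymp K^{-t}$ and $\rho\lesssim K^{-2}$.

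The set $\Delta(F,\rho)$ is covered by $K$ balls of radius $\rho$ and one ball of radius $\asymp1/K$. So its $t$-dimensional content is $\lesssim K^{-t}$. For the reverse bound, let $\mu$ be the average of the normalised Lebesgue measures on $B(1/k,\rho)$ for $K\le k<2K$. The centres are separated by $\gtrsim K^{-2}$, so
\[\mu\big(B(x,r)\big)\lesssim\begin{cases}K^{-1}\min\{1,r/\rho\}&\text{if }r\le K^{-2},\\ \min\{1,Kr\}&\text{if }r>K^{-2}.\end{cases}\]
Both bounds are $\lesssim K^tr^t$. Therefore $\hc^t(\Delta(F,\rho))\asymp K^{-t}\asymp\rho^{t^2/(1+t)}$.

Take $A_q=\Delta(F,q^{-w})$ for $q\in\N$, and $A_q=\emptyset$ for $q<0$. The series in Theorem \ref{t:JB} is comparable to $\sum_qq^{1-t-wt^2/(1+t)}$. It converges exactly when $(1+w)t^2-t-2>0$. The positive root of this polynomial is the stated number, and it is at most $1$ because $w\ge2$.
\end{proof}

\section{Application: The optimal loss in simultaneous approximation}\label{s:sim}
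We now prove Theorem \ref{t:sim}. First we check that $\tau^*$ is a slow weight. Let $t<N\le\lambda t$, and remove prime factors from $N$ one at a time until what remains is at most $t$. This gives $N=N'pu$ with $p$ prime and $N'\le t<N'p$, so that $u<\lambda$. Since $\tau$ is submultiplicative,
\[\tau^*(\lambda t)\le2\tau^*(\lambda)\tau^*(t),\]
and the claim follows from the divisor bound.

\subsection{Sufficiency}
Suppose that $D\gtrsim\tau^*$. By \eqref{eq:mult}, Theorem \ref{t:main} applies with $d=m$, $f(r)=r^s$ and the weight $CD$, for a large constant $C$. Since $f_{CD}=h/C$, divergence of the series in \eqref{eq:imp} gives $W(\bA)\in\scg^s(\T^m)$. By Theorem \ref{t:He}, $\hme^s(W(\bA))=\infty$.

\subsection{Necessity}
For $N\in\N$ and $0<\epsilon\le2^{-m}$, define $\rho$ by $N^m\rho^s=\epsilon$, and let
\[F=\Delta(N^{-1}\Z^m/\Z^m,\rho).\]
As $\rho\le1/(2N)$, this is a disjoint union of $N^m$ balls of radius $\rho$. We claim that
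\begin{equation}\label{eq:grid}
\hc^s(F)\le\epsilon,\qquad\hc^h(F)\gtrsim\frac{\epsilon^2}{D(N)}.
\end{equation}
The first bound is immediate. For the second, let $\mu$ be normalised Lebesgue measure on $F$. By \eqref{eq:weight},
\[D_0:=D(\rho^{-s/m})=D(\epsilon^{-1/m}N)\lesssim\epsilon^{-1}D(N).\]
We estimate $\mu(B(x,r))$ for $0<r\le1/2$.

\smallskip\noindent\textbf{Case 1:} $r\ge\rho$. Here $D(r^{-s/m})\le D_0$, so
\[\mu\big(B(x,r)\big)\lesssim\max\{r,1/N\}^m\le\epsilon^{-1}r^s\le\epsilon^{-1}D_0\,h(r).\]

\noindent\textbf{Case 2:} $r<\rho$. Since $D$ is slow and $s<m$, we have $D(r^{-s/m})\lesssim(\rho/r)^{m-s}D_0$. Hence
\[\mu\big(B(x,r)\big)\le N^{-m}(r/\rho)^m=\epsilon^{-1}r^s(r/\rho)^{m-s}\lesssim\epsilon^{-1}D_0\,h(r).\]

Summing over any cover of $F$ gives $\hc^h(F)\gtrsim\epsilon/D_0$, which proves \eqref{eq:grid}.

Now suppose that $D\gtrsim\tau^*$ fails. Since $D$ is nondecreasing, $\tau(N)/D(N)$ is unbounded. Put $N_{m-1}=1$, and for $j\ge m$ choose $N_j$ with
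\[\tau(N_j)\ge4^jD(N_j)+N_{j-1}.\]
The sets $K_j=\{q\in\N:q\mid N_j,\ q>N_{j-1}\}$ are disjoint, and $\#K_j\ge4^jD(N_j)$. Let $F_j$ be the set $F$ above with $N=N_j$ and $\epsilon=2^{-j}$. Put $A_q=\pi_q(F_j)$ for $q\in K_j$, and $A_q=\emptyset$ for all other $q$. These targets are open.

For $q\in K_j$, the set $F_j$ is invariant under $\ker\pi_q=q^{-1}\Z^m/\Z^m$, so $\pi_q^{-1}A_q=F_j$. By \eqref{eq:grid},
\[\sum_q\hc^h(\pi_q^{-1}A_q)\gtrsim\sum_{j\ge m}\frac{4^{-j}\,\#K_j}{D(N_j)}=\infty.\]
On the other hand, $W(\bA)=\limsup F_j$ and $\sum_j\hc^s(F_j)<\infty$. By \eqref{eq:HC}, $\hme^s(W(\bA))=0$. This completes the proof of Theorem \ref{t:sim}.

\section{Application: Shrinking targets for sequences of matrices}\label{s:matrix}
It remains to prove Corollary \ref{c:matrix}. Let $H_k$ be the kernel of $M_k$ acting on $\T^d$, so that $H_k^\perp=M_k^{\mathsf T}\Z^d$. The sets $E_k=M_k^{-1}A_k$ form an adapted sequence.

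Every non-zero vector of $H_k^\perp$ has Euclidean length at least $\sigma_k$. For each $\epsilon>0$ we have $\sigma_k\ge k^{1/\epsilon}$ for all large $k$. Hence
\[\nu(\xi)\le\#\{k:\sigma_k\le\sqrt d\,|\xi|\}\lesssim|\xi|^\epsilon,\]
and Theorem \ref{t:dimension} gives the dimension and the large intersection property.

If $A_k$ is the image of a bounded open convex set $C\subset\R^d$, then $E_k=H_k+M_k^{-1}C$, and
\[\Delta(E_k,r)=M_k^{-1}\big(A_k+M_kB(0,r)\big).\]
Since $M_k$ preserves Lebesgue measure on $\T^d$, the formula for the content follows from Lemma \ref{l:convex}.

\begin{thebibliography}{99}
\bibitem{AiBo96} H. Aikawa and A. A. Borichev, Quasiadditivity and measure property of capacity and the tangential boundary behavior of harmonic functions, {\em Trans. Amer. Math. Soc.} 348 (1996), 1013--1030.

\bibitem{AB19} D. Allen and S. Baker, A general mass transference principle, {\em Selecta Math. (N.S.)} 25 (2019), Paper No. 39.

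\bibitem{AB18} D. Allen and V. Beresnevich, A mass transference principle for systems of linear forms and its applications, {\em Compos. Math.} 154 (2018), 1014--1047.

\bibitem{BV06} V. Beresnevich and S. Velani, A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures, {\em Ann. of Math. (2)} 164 (2006), 971--992.

\bibitem{BD99} V. I. Bernik and M. M. Dodson, {\em Metric Diophantine approximation on manifolds}, Cambridge University Press, 1999.

\bibitem{DS41} R. J. Duffin and A. C. Schaeffer, Khintchine's problem in metric Diophantine approximation, {\em Duke Math. J.} 8 (1941), 243--255.

\bibitem{Er24} S. Eriksson-Bique, A new Hausdorff content bound for limsup sets, arXiv:2201.13412.

\bibitem{Fal94} K. J. Falconer, Sets with large intersection properties, {\em J. London Math. Soc. (2)} 49 (1994), 267--280.

\bibitem{FJJS} D.-J. Feng, E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a and V. Suomala, Dimensions of random covering sets in Riemann manifolds, {\em Ann. Probab.} 46 (2018), 1542--1596.

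\bibitem{HW} G. H. Hardy and E. M. Wright, {\em An introduction to the theory of numbers}, 6th ed., Oxford University Press, 2008.

\bibitem{He24} Y. He, A unified approach to mass transference principle and large intersection property, arXiv:2402.00513.

\bibitem{He25} Y. He, Hausdorff measure and Fourier dimensions of limsup sets arising in weighted and multiplicative Diophantine approximation, arXiv:2504.09411.

\bibitem{HHL26} Z.-N. Hu, J.-J. Huang and B. Li, Shrinking targets versus recurrence: a survey on the Hausdorff dimension theory, arXiv:2610.19546.

\bibitem{HS18} M. Hussain and D. Simmons, The Hausdorff measure version of Gallagher's theorem---closing the gap and beyond, {\em J. Number Theory} 186 (2018), 211--225.

\bibitem{Ka81} R. Kaufman, On the theorem of Jarn\'ik and Besicovitch, {\em Acta Arith.} 39 (1981), 265--267.

\bibitem{KR21} H. Koivusalo and M. Rams, Mass transference principle: from balls to arbitrary shapes, {\em Int. Math. Res. Not. IMRN} (2021), 6315--6330.

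\bibitem{LLVWZ} B. Li, L. Liao, S. Velani, B. Wang and E. Zorin, Diophantine approximation and the mass transference principle: incorporating the unbounded setup, {\em Adv. Math.} (2025), arXiv:2410.18578.

\bibitem{Ma70} J. M. Marstrand, On Khinchin's conjecture about strong uniform distribution, {\em Proc. London Math. Soc. (3)} 21 (1970), 540--556.

\bibitem{Ru64} W. Rudin, An arithmetic property of Riemann sums, {\em Proc. Amer. Math. Soc.} 15 (1964), 321--324.

\bibitem{Ry98} B. P. Rynne, Hausdorff dimension and generalized simultaneous Diophantine approximation, {\em Bull. London Math. Soc.} 30 (1998), 365--376.

\bibitem{RD00} B. P. Rynne and H. Dickinson, Hausdorff dimension and a generalized form of simultaneous Diophantine approximation, {\em Acta Arith.} 93 (2000), 21--36.

\bibitem{Sp79} V. G. Sprind\v zuk, {\em Metric theory of Diophantine approximations}, John Wiley \& Sons, 1979.

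\bibitem{WW21} B. Wang and J. Wu, Mass transference principle from rectangles to rectangles in Diophantine approximation, {\em Math. Ann.} 381 (2021), 243--317.

\bibitem{Zh21} W. Zhong, Mass transference principle: from balls to arbitrary shapes: measure theory, {\em J. Math. Anal. Appl.} 495 (2021), 124691.
\end{thebibliography}
\end{document}
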